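\documentclass[10pt,twoside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dn}{\mathscr{D}}
\newcommand{\fn}{\mathscr{F}}
\newcommand{\kn}{\mathscr{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title{On Nahm-type sums with double poles and arbitrary linear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the double pole Nahm-type sums of Kanade, Milas and Russell for all positive integral linear terms. Their theorem covers the case where at most one linear coefficient is raised from $1$ to $2$. Each sum is a unique alternating combination of finitely many theta-like series, with explicit polynomials having non-negative coefficients. These series specialize to Andrews-Gordon products, Andrews-Bressoud products and Rogers' false theta functions. In the Andrews-Gordon case we also prove that, among all positive rational linear terms, exactly one choice gives a modular form.
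\end{abstract}
\maketitle

\section{Introduction and Motivation}

Squaring the Pochhammer symbols in the denominator of a Nahm sum leads to series that C\'ordova and Shao \cite{CS} met as Schur indices of Argyres-Douglas theories. This paper concerns the series attached to the diagram $A_t$,
\begin{equation}\label{eqn:D}
\dn_t(\bb;w)=\sum_{n_1,\dots,n_t\geq0}
\frac{(-w)_{n_t}\,q^{n_1n_2+\cdots+n_{t-1}n_t+(b_1+1)n_1+\cdots+(b_t+1)n_t}}{(q)_{n_1}^2\cdots(q)_{n_t}^2},
\end{equation}
where $\bb=(b_1,\dots,b_t)$ and $b_i>-1$ for convergence. We put $k=\lceil t/2\rceil$, write $e_i$ for the unit vectors, and let $e_0=0$.

Jennings-Shaffer and Milas \cite{JM1,JM2} evaluated \eqref{eqn:D} for $\bb=0$. The main theorem of Kanade, Milas and Russell \cite[Theorem 5.1]{KMR} evaluates it for $\bb=e_l$, $0\leq l\leq k$, by means of Bailey pairs. (They number the variables from the other end, so that $\dn_t(e_l;w)$ is their $\dn_{t,t+1-l}(w,q)$.) From it they deduce double pole representations of the Andrews-Gordon and Andrews-Bressoud products and of false theta functions. In \cite[Section 8]{KMR} they propose the study of general $\bb\in\ZZ_{\geq0}^t$.

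We settle this problem for all $t$ and $w$. First, every such series is an explicit single sum of the same kind as in \cite{KMR}. Second, it has a unique expansion
\[
\dn_t(\bb;w)=\sum_{l=0}^k(-1)^lC_l(w,q)\,\Theta_l,\qquad C_l\in\ZZ_{\geq0}[w,q],
\]
in $k+1$ theta-like series that do not depend on $\bb$, and we give a subtraction-free formula for $C_l$. For instance,
\begin{equation}\label{eqn:example}
(q)_\infty^2\sum_{n_1,n_2\geq0}\frac{q^{n_1n_2+2n_1+2n_2}}{(q)_{n_1}^2(q)_{n_2}^2}
=\frac{4+q}{(q^2,q^3;q^5)_\infty}-\frac{3}{(q,q^4;q^5)_\infty}.
\end{equation}
Third, we answer the analogue of Nahm's question for every even $t$: if $\bb$ is rational, then $\dn_t(\bb;0)$ is modular only for $\bb=0$. For odd $t$ we rule out modularity when all $b_i\geq0$, and we leave the remaining rational $\bb$ open.

Several earlier works are related. For the Rogers-Ramanujan and Andrews-Gordon sums with simple poles, shifted linear terms were studied by Garrett, Ismail and Stanton \cite{GIS}, Berkovich and Paule \cite{BP}, and Berkovich and Dhar \cite{BD}. For $w=0$ and even $t$, a finite expansion in characters is in line with what C\'ordova, Gaiotto and Shao \cite{CGS} and Neitzke and Yan \cite{NY} observed for line defect indices. Chern, Tran and Wakhare \cite{CTW} evaluated a refined double pole series of type $D$ with the help of orthogonal polynomials. For the classification of ordinary modular Nahm sums in ranks one and two, see \cite{Zag} and \cite{HB}.

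Here is the plan of the paper. Section \ref{sec:prelim} collects standard identities. In Section \ref{sec:T} we study the operator that adds one summation variable, and in Section \ref{sec:single} we use it to obtain the single sum (Theorem \ref{thm:single}). Section \ref{sec:pos} derives the positive expansion (Theorem \ref{thm:positive}) from a system of difference equations. Products and false theta functions appear in Section \ref{sec:prod} (Theorem \ref{thm:products}). Section \ref{sec:mod} treats modularity (Theorem \ref{thm:modular}).

\section{Preliminary $q$-series identities}\label{sec:prelim}

We write $(a)_n=(a;q)_n$, and $\qb{m}{j}$ for the $q$-binomial coefficient, which is zero unless $0\leq j\leq m$. Also $1/(q)_n=0$ for $n<0$. It suffices to prove our identities for $0<q<1$. For $n\in\ZZ$ let
\[
\gamma(n)=(-1)^nq^{n(n+1)/2},\qquad\text{so that}\qquad\gamma(m+n)=\gamma(m)\gamma(n)q^{mn}.
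\]
From \cite{GR} we need the $q$-binomial theorem, whose case $a=0$ is Euler's identity, and its finite form,
\begin{equation}\label{eqn:qbin}
\sum_{n\geq0}\frac{(a)_nz^n}{(q)_n}=\frac{(az)_\infty}{(z)_\infty},\qquad
\sum_j\qb{m}{j}\gamma(j)z^j=(zq)_m,
\end{equation}
as well as two forms of the $q$-Chu-Vandermonde sum,
\begin{equation}\label{eqn:chu}
\sum_{j=0}^r\frac{(q^{-r})_j(a)_j}{(q)_j(c)_j}q^j=a^r\frac{(c/a)_r}{(c)_r},\qquad
\qb{u+m}{n}=\sum_{u-i+i'=n}\qb{u}{i}\qb{m}{i'}q^{ii'}.
\end{equation}
The little $q$-Legendre polynomials and their orthogonality relation \cite[Section 7.3]{GR} are
\begin{equation}\label{eqn:leg}
P_r(x)=\sum_{j=0}^r\frac{(q^{-r})_j(q^{r+1})_j}{(q)_j^2}(qx)^j,\qquad
\sum_{n\geq0}q^nP_r(q^n)P_s(q^n)=\frac{q^r\,\delta_{r,s}}{1-q^{2r+1}}.
\end{equation}
By \eqref{eqn:chu}, $P_r(1)=\gamma(r)$.

\section{Results on a transfer operator}\label{sec:T}

On bounded sequences $f$ indexed by $\ZZ_{\geq0}$, define
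\[
(Tf)(m)=(q^{m+1})_\infty\sum_{n\geq0}\frac{q^{(m+1)n}}{(q)_n}f(n),\qquad (Xf)(m)=q^mf(m).
\]
The operator $T$ is a Markov kernel; see \cite{OS} for Markov kernels diagonalized by little $q$-Jacobi polynomials. We need more than the eigenvectors of $T$, namely a family of sequences on which both $T$ and $X$ act simply.

\begin{defi}
A triple of integers $(u,v,N)$ is \emph{admissible} if $u,v,N+u,N+v\geq0$. For such a triple let
\[
\varphi_{u,v,N}(m)=\frac{1}{\gamma(N)(q)_m}\sum_{i,j}\qb{m}{i}\qb{m}{j}q^{ui+vj}\gamma(N-m+i+j).
\]
\end{defi}
Since $\gamma(N+d)/\gamma(N)=\gamma(d)q^{Nd}$, we have
\begin{equation}\label{eqn:X}
\varphi_{u,v,N}(0)=1,\qquad X\varphi_{u,v,N}=\varphi_{u+1,v+1,N-1}.
\end{equation}

\begin{lem}\label{lem:key}
The sequence $\varphi_{u,v,N}(m)$ is a polynomial in $q^m$ of degree at most $N+u+v$, and
\begin{equation}\label{eqn:key}
(T\varphi_{u,v,N})(0)=\sum_{i,j}\qb{u}{i}\qb{v}{j}\gamma(N+i+j).
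\end{equation}
\end{lem}
\begin{proof}
Let $M=N+v$. In the definition, sum over $j$ by \eqref{eqn:qbin} and put $l=m-i$. This produces the factor $(q^{M-l+1})_m$, which vanishes for $M<l\leq m$. Hence
\[
\varphi_{u,v,N}(m)=q^{um}\sum_{l=0}^M\gamma(l)q^{-(N+u+1)l}\qb{m}{l}\frac{(q^{m+1})_{M-l}}{(q)_{M-l}},
\]
which proves the first claim. Now expand $(q^{m+1})_{M-l}$ by \eqref{eqn:qbin}, sum over $m$ by Euler's identity, and then sum over $l$ by \eqref{eqn:qbin}:
\[
(T\varphi_{u,v,N})(0)
=\sum_{l,s\geq0}\frac{\gamma(s)\gamma(l)q^{(s-N)l}(q)_{u+s}}{(q)_l(q)_s(q)_{M-l-s}}
=\sum_{s\geq0}\gamma(s)\qb{v}{s-N}(q^{s+1})_u.
\]
Summing the right-hand side of \eqref{eqn:key} over $i$ gives the same expression with $s=N+j$, but without the restriction $s\geq0$. The extra terms have $-u\leq s<0$, so they vanish.
\end{proof}

\begin{prop}\label{prop:T}
For admissible $(u,v,N)$ we have
\[
T\varphi_{u,v,N}=\sum_{i=0}^u\sum_{j=0}^v\qb{u}{i}\qb{v}{j}\gamma(N')\,\varphi_{i,j,N'},\qquad N'=N+u+v-i-j,
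\]
and all triples on the right are admissible.
\end{prop}
\begin{proof}
Admissibility follows from $N'+i\geq N+u$ and $N'+j\geq N+v$. Since $(Tf)(m)=(TX^mf)(0)/(q)_m$, equations \eqref{eqn:X} and \eqref{eqn:key} give
\[
(T\varphi_{u,v,N})(m)=\frac1{(q)_m}\sum_{n,n'}\qb{u+m}{n}\qb{v+m}{n'}\gamma(N-m+n+n').
\]
Expanding both binomial coefficients by \eqref{eqn:chu} turns this into
\[
\sum_{i,j}\qb{u}{i}\qb{v}{j}\frac1{(q)_m}\sum_{i',j'}\qb{m}{i'}\qb{m}{j'}q^{ii'+jj'}\gamma(N'-m+i'+j'),
\]
as required.
\end{proof}

\section{Nahm-type sums with double poles via the transfer operator}\label{sec:single}

For $r\geq0$ put
\[
W_r=(w+q)(w+q^2)\cdots(w+q^r)\,(-wq^{r+1})_\infty .
\]

\begin{thm}\label{thm:single}
Let $t\geq1$, $w\in\CC$, $\bb\in\ZZ_{\geq0}^t$ and $B_s=b_s+\cdots+b_t$. Then
\[
\dn_t(\bb;w)=\frac1{(q)_\infty^{t+1}}\sum_{r\geq0}(-1)^rq^{r^2}(1-q^{2r+1})W_r
\sum_{\mathbf i,\mathbf j}\prod_{s=1}^t\qb{b_s+i_{s+1}}{i_s}\qb{b_s+j_{s+1}}{j_s}\gamma(r+B_s-i_s-j_s).
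\]
The inner sum is finite. It runs over $\mathbf i,\mathbf j\in\ZZ_{\geq0}^t$, with $i_{t+1}=j_{t+1}=0$.
\end{thm}
\begin{proof}
Let $f(n)=(-w)_n/(q)_n$. The definitions give
\begin{equation}\label{eqn:chain}
(q)_\infty^t\,\dn_t(\bb;w)=(TX^{b_1}TX^{b_2}\cdots TX^{b_t}f)(0).
\end{equation}
The operator $T$ is symmetric for $\langle f_1,f_2\rangle=\sum_nq^nf_1(n)f_2(n)$. By Proposition \ref{prop:T}, $\varphi_r=\varphi_{0,0,r}$ is an eigenvector with eigenvalue $\gamma(r)$. These eigenvalues are distinct, so the $\varphi_r$ are orthogonal. As $\varphi_r$ has degree at most $r$ and $\varphi_r(0)=1$, it follows that $\varphi_r(n)=P_r(q^n)/\gamma(r)$. By \eqref{eqn:qbin} and \eqref{eqn:chu},
\[
\langle f,\varphi_r\rangle=\frac{(-wq)_\infty}{\gamma(r)(q)_\infty}\sum_{j=0}^r\frac{(q^{-r})_j(q^{r+1})_j}{(q)_j(-wq)_j}q^j=\frac{(-1)^rW_r}{(q)_\infty}.
\]
The measure in \eqref{eqn:leg} has bounded support, so polynomials are dense in its $L^2$ space. In that space we therefore have
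\[
f=\frac1{(q)_\infty}\sum_{r\geq0}(-1)^rq^{r^2}(1-q^{2r+1})W_r\,\varphi_r .
\]
Since $T$ maps $L^2$ continuously into the bounded sequences, we may substitute this in \eqref{eqn:chain} term by term.

Now apply \eqref{eqn:X} and Proposition \ref{prop:T} repeatedly to $\varphi_{0,0,r}$. The quantity $u+v+N$ is preserved by $T$ and raised by one by $X$. So the triples reached after applying $TX^{b_s}\cdots TX^{b_t}$ are $(i_s,j_s,r+B_s-i_s-j_s)$. Evaluating at $0$ gives the stated inner sum.
\end{proof}

Each chain of binomial coefficients above has the shape familiar from the supernomial coefficients of Schilling and Warnaar \cite{SW}. To recover \cite[Theorem 5.1]{KMR}, define for $l\geq-1$
\begin{equation}\label{eqn:Theta}
\Theta_l=\frac1{(q)_\infty^{t+1}}\sum_{r\geq0}(-1)^rq^{r^2-lr}\bigl(1-q^{(l+1)(2r+1)}\bigr)\gamma(r)^t\,W_r .
\end{equation}
Note that $\Theta_{-1}=0$.

\begin{cor}\label{cor:KMR}
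For $0\leq l\leq t$ we have $\dn_t(e_l;w)=(-1)^l\Theta_l+2\sum_{m=0}^{l-1}(-1)^m\Theta_m$.
\end{cor}
\begin{proof}
Here $\mathbf i$ and $\mathbf j$ are the indicator vectors of intervals $(\alpha,l]$ and $(\beta,l]$, with $0\leq\alpha,\beta\leq l$. Such a pair contributes
$\gamma(r)^t(-q^{r+1})^{\min(\alpha,\beta)}(-q^{-r})^{l-\max(\alpha,\beta)}$.
For fixed $\alpha-\beta$ these terms form a geometric sum, which yields $(-1)^m\Theta_m$ with $m=l-|\alpha-\beta|$.
\end{proof}

\section{Difference equations and a positive expansion}\label{sec:pos}

The number of terms in the inner sum of Theorem \ref{thm:single} grows with $\bb$. We now show that $\Theta_0,\dots,\Theta_k$ always suffice, and find the coefficients. The equations below and their polynomial solutions are modelled on the recurrences of \cite{SW} and the fermionic formulas of Kirillov and Reshetikhin \cite{KR}, with different $q$-weights.

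\subsection{A system of difference equations}
Let $\mathcal V$ be the set of $\nu\in\ZZ^{t+1}$ such that $\nu_1,\dots,\nu_t\geq-1$, $\nu_{t+1}\geq0$, and $\sum i\nu_i$ is even. Each $\nu\in\mathcal V$ can be written uniquely as
\[
\nu_i=2b_i+\epsilon_{i-1}+\epsilon_{i+1}\qquad(1\leq i\leq t+1),
\]
with $b_i\in\ZZ$, $\epsilon_1,\dots,\epsilon_t\in\{0,1\}$ and $\epsilon_0=\epsilon_{t+1}=\epsilon_{t+2}=0$. Explicitly, $\epsilon_i\equiv\nu_{i+1}+\nu_{i+3}+\cdots\pmod2$. We have $b_i\geq-1$ and $b_{t+1}\geq0$, and $\nu_i=-1$ forces $b_i=-1$. Set
\[
c_i(\nu)=q^{\epsilon_i(b_i+1)}\quad(1\leq i\leq t),\qquad c_{t+1}(\nu)=wq^{b_{t+1}}.
\]
With the conventions $e_0=0$ and $e_{t+2}=e_t$, a \emph{solution} is a function $F$ from $\mathcal V$ to a $\ZZ[w,q]$-module such that
\begin{equation}\label{eqn:system}
F(\nu+2e_i)=F(\nu)+c_i(\nu)F(\nu+e_{i-1}+e_{i+1})\qquad(\nu\in\mathcal V,\ 1\leq i\leq t+1).
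\end{equation}
For $i\leq t$, adding $e_{i-1}+e_{i+1}$ has the following effect. If $\epsilon_i=0$, it changes $\epsilon_i$ to $1$. If $\epsilon_i=1$, it changes $\epsilon_i$ to $0$ and raises $b_{i+1}$ and (for $i>1$) $b_{i-1}$ by one.

\begin{lem}\label{lem:F}
The following series is a solution:
\[
\fn(\nu)=\sum_{n_1,\dots,n_t\geq0}(-w)_{n_t+b_{t+1}}\,q^{n_1n_2+\cdots+n_{t-1}n_t}\prod_{i=1}^t\frac{q^{(b_i+1)n_i}(q^{n_i}-1)^{\epsilon_i}}{(q)_{n_i}^2}.
\]
\end{lem}
\begin{proof}
Non-zero terms have $n_i\geq\epsilon_i$, hence $n_in_{i+1}\geq\epsilon_in_{i+1}+\epsilon_{i+1}n_i-1$. As $b_i+1+\epsilon_{i-1}+\epsilon_{i+1}\geq1$, the series converges absolutely. For $i\leq t$, forming $\fn(\nu+2e_i)-\fn(\nu)$ inserts a factor $q^{n_i}-1$. If $\epsilon_i=0$, this is \eqref{eqn:system}. If $\epsilon_i=1$, cancel $(q^{n_i}-1)^2$ against the denominator and replace $n_i$ by $n_i+1$. For $i=t+1$, use $(-w)_{n+1}=(1+wq^n)(-w)_n$.
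\end{proof}

For $\bb\in\ZZ_{\geq0}^t$ we write $2\bb$ for $(2b_1,\dots,2b_t,0)\in\mathcal V$. Thus $\fn(2\bb)=\dn_t(\bb;w)$.

\begin{prop}\label{prop:reduce}
For each $\nu\in\mathcal V$ with non-negative entries there are $M_l(\nu)\in\ZZ[w,q]$ such that every solution satisfies
\[
F(\nu)=\sum_{l=0}^kM_l(\nu)F(e_{2l}).
\]
Moreover, $F(2e_l)=F(e_0)+F(e_2)+\cdots+F(e_{2l})$ for $0\leq l\leq k$.
\end{prop}
\begin{proof}
If $\nu$ is not one of the $e_{2l}$, write $\nu=\rho+e_i+e_j$ with $1\leq i\leq j\leq t+1$ and $\rho\geq0$ supported on $[j,t+1]$. Put $\lambda=\rho+e_{i-1}+e_j$ and
\[
L_m=F(\lambda-e_m+e_{m-1}),\qquad R_m=F(\lambda-e_m+e_{m+1}),\qquad\mu_m=\lambda-e_m-e_{m+1},
\]
with $L_0=0$. For $i-1\leq m<j$ we have $\mu_m\in\mathcal V$. The equations \eqref{eqn:system} at $\mu_m$ in the directions $m$ and $m+1$ read
\[
L_{m+1}-c_m(\mu_m)L_m=F(\mu_m)=R_m-c_{m+1}(\mu_m)R_{m+1}.
\]
(For $m=0$ the first equality is the tautology $L_1=F(\mu_0)$.) If $i\leq m<j$, the $m$-th entries of $\mu_{m-1}$ and $\mu_m$ are $-1$, so $c_m(\mu_{m-1})=c_m(\mu_m)=1$. The equalities therefore telescope to
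\begin{equation}\label{eqn:tele}
F(\rho+e_i+e_j)=F(\rho+e_{i-1}+e_{j-1})+c\,F(\rho+e_{i-1}+e_{j+1})-c'F(\rho+e_{i-2}+e_j),
\end{equation}
where $c=c_j(\mu_{j-1})$, $c'=c_{i-1}(\mu_{i-1})$, and the last term is absent if $i=1$. Each vector on the right is non-negative and has a smaller value of $\sum_m\nu_m\sqrt m$. The first claim follows by induction.

If $\rho=0$ and $j\leq t$, then $\mu_{j-1}=e_{i-1}-e_{j-1}$ has $\epsilon_j=0$, and $\mu_{i-1}=e_j-e_i$ has $\epsilon_{i-1}=0$. Thus $c=c'=1$. By induction on $i$, \eqref{eqn:tele} gives $F(e_i+e_j)=F(e_{j-i})+F(e_{i-1}+e_{j+1})$. Iterating this from $i=j=l$ proves the second claim.
\end{proof}

\subsection{Polynomial solutions}
For $0\leq\alpha\leq\beta$ define $H_m(\alpha,\beta)\in\ZZ_{\geq0}[q]$ by
\[
\sum_{m\in\ZZ}H_m(\alpha,\beta)z^m=\prod_{n=\alpha}^{\beta}\frac1{1-zq^{\lfloor n/2\rfloor}},
\]
expanded in non-negative powers of $z$. For $\beta<\alpha$ we set $H_m(\alpha,\beta)=0$ for all $m$.

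\begin{defi}\label{def:K}
Fix $0\leq l\leq k$. For $1\leq i\leq t$, let $\sigma_i=(-1)^i$ if $i\leq2l$ and $\sigma_i=0$ otherwise, and let $\eta_i=\max(0,-\sigma_i)$. Define $\omega(N,r)\in\ZZ_{\geq0}[w,q]$ by
\[
\sum_r\omega(N,r)z^r=\Omega_N(z)=
\begin{cases}
(-wz)_N & \text{if } N=0 \text{ or } 2l=t+1,\\
(1+w)(-wqz)_{N-1} & \text{otherwise.}
\end{cases}
\]
For $\mathbf s\in\ZZ_{\geq0}^{t+1}$, with $s_0=0$, put
\[
Q(\mathbf s)=\sum_{i=1}^ts_i(s_i-s_{i+1}-\sigma_i),\qquad m_i=b_i+s_{i-1}-2s_i+s_{i+1}+\sigma_i.
\]
For $\bb\in\ZZ_{\geq0}^t$ let
\begin{equation}\label{eqn:K}
K_l(\bb)=\sum_{\mathbf s}q^{Q(\mathbf s)}\,\omega(s_t,s_{t+1})\prod_{i=1}^tH_{m_i}(0,2s_i+\eta_i).
\end{equation}
\end{defi}

We extend \eqref{eqn:K} to all of $\mathcal V$, so that $\kn_l(2\bb)=K_l(\bb)$, by
\[
\kn_l(\nu)=\sum_{\mathbf s}q^{Q(\mathbf s)}\,\omega(s_t+b_{t+1},s_{t+1})\prod_{i=1}^tH_{m_i+\epsilon_i}(\epsilon_i,2s_i+\eta_i).
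\]

\begin{prop}\label{prop:K}
The sum $\kn_l(\nu)$ is finite, $\kn_l$ is a solution, and $\kn_l(e_{2l'})=\delta_{l,l'}$ for $0\leq l,l'\leq k$.
\end{prop}
\begin{proof}
Put $N=s_t+b_{t+1}$, $y_0=0$ and $y_{t+1}=2s_{t+1}$. For $1\leq i\leq t$ put $y_i=2s_i+\eta_i-\epsilon_i$ and $d_i=m_i+\epsilon_i$. Direct substitution gives
\begin{equation}\label{eqn:y}
2d_i=\nu_i+\delta_{i,2l}+y_{i-1}-2y_i+y_{i+1},\qquad 2N=y_t+\nu_{t+1}-\eta_t.
\end{equation}
In a non-zero term all $y_i$ and $d_i$ are non-negative and $s_{t+1}\leq N$. Hence $y_{t+1}-y_t\leq\nu_{t+1}$ and $y_i-y_{i-1}\leq y_{i+1}-y_i+\nu_i+1$. So the $y_i$ are bounded and the sum is finite. Since $\nu_i\geq-1$ and $d_i$ is an integer, \eqref{eqn:y} also shows that
\begin{equation}\label{eqn:edge}
y_i=0\ \text{ and }\ y_{i-1},y_{i+1}\geq0\quad\Longrightarrow\quad d_i\geq0.
\end{equation}

\emph{The equations with $i\leq t$.} Raising $b_i$ changes only $d_i$. For $\epsilon\in\{0,1\}$ we have
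\[
H_{d+1}(\epsilon,\beta)-H_d(\epsilon,\beta)=H_{d+1}(\epsilon+1,\beta),
\]
except when $\beta=\epsilon$ and $d=-1$. By \eqref{eqn:edge}, in that case another factor of the term vanishes. If $\epsilon_i=0$, this proves \eqref{eqn:system} term by term. If $\epsilon_i=1$, the new factor vanishes for $s_i=0$, and otherwise it is
\[
H_{m_i+2}(2,2s_i+\eta_i)=q^{m_i+2}H_{m_i+2}(0,2s_i-2+\eta_i).
\]
As $Q(\mathbf s)+m_i+2=Q(\mathbf s-e_i)+b_i+1$, we obtain $q^{b_i+1}$ times the term of $\kn_l(\nu+e_{i-1}+e_{i+1})$ indexed by $\mathbf s-e_i$.

\emph{The equation with $i=t+1$.} Unless $N=0$ and $2l\leq t$, we have $\Omega_{N+1}-\Omega_N=wq^Nz\,\Omega_N$. Together with $Q(\mathbf s)=Q(\mathbf s-e_{t+1})-s_t$, this gives $wq^{b_{t+1}}$ times the term of $\kn_l(\nu+2e_t)$ indexed by $\mathbf s-e_{t+1}$. In the exceptional case $\Omega_1-\Omega_0$ is $w$ instead of $wz$, so $s_{t+1}$ is $0$ instead of $1$. This makes no difference. Indeed $s_t=\eta_t=0$, so $Q$ does not depend on $s_{t+1}$. The $t$-th factor is $0$ if $\epsilon_t=1$. If $\epsilon_t=0$ and the other factors are non-zero, it is $H_{d_t}(0,0)=1$ by \eqref{eqn:edge}.

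\emph{The initial values.} Let $L=2l$, $L'=2l'$ and $\nu=e_{L'}$, and consider a non-zero term. Writing $[\,\cdot\,]$ for the indicator of a condition, set
\[
G_i=y_{i+1}-y_i+[i\geq L]+[i\geq L']\qquad(0\leq i\leq t).
\]
We have $y_1\equiv\eta_1+\epsilon_1=[L>0]+[L'>0]\pmod 2$, so $G_0$ is even and non-negative. By \eqref{eqn:y},
\[
G_i-G_{i-1}=2d_i\geq0,\qquad G_t=2(s_{t+1}-N+1-\eta_t).
\]
The degree of $\Omega_N$ now forces $G_t\leq0$, unless $N=\eta_t=0$, in which case $G_t=2$ and $y_{t+1}=0$. Hence $G_i=2[i\geq J]$ for some $0\leq J\leq t+1$. With $x_+=\max(x,0)$, this means
\[
y_i=2(i-J)_+-(i-L)_+-(i-L')_+ .
\]
From $y_J\geq0$ we get $L,L'\geq J$. If $J\leq t$, then $y_{t+1}=0$ gives $L+L'=2J$. So in every case $L=L'=J$ and $y=0$. Conversely, if $L=L'$ then $\epsilon=\eta$, the condition $y=0$ means $\mathbf s=0$, and this term equals $1$.
\end{proof}

\begin{thm}\label{thm:positive}
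Let $t\geq1$ and $\bb\in\ZZ_{\geq0}^t$. Put $C_l=K_l(\bb)+K_{l+1}(\bb)$, where $K_{k+1}=0$. Then $K_l(\bb)$ and $C_l$ lie in $\ZZ_{\geq0}[w,q]$, and
\[
\dn_t(\bb;w)=\sum_{l=0}^k(-1)^lC_l\,\Theta_l .
\]
\end{thm}
\begin{proof}
Proposition \ref{prop:reduce} applied to $\kn_l$ shows that $K_l(\bb)=M_l(2\bb)\in\ZZ[w,q]$. Its coefficients are non-negative by \eqref{eqn:K}. Applied to $\fn$, the same proposition gives $\dn_t(\bb;w)=\sum_lK_l(\bb)\fn(e_{2l})$. Finally, its second claim and Corollary \ref{cor:KMR} yield
\begin{equation}\label{eqn:Fbase}
\fn(e_{2l})=(-1)^l(\Theta_l-\Theta_{l-1})\qquad(0\leq l\leq k),
\end{equation}
and the theorem follows.
\end{proof}

\begin{rem}
At $w=0$, $q=1$, relation \eqref{eqn:tele} becomes $(V_i+V_{i-2})V_j=V_{i-1}(V_{j-1}+V_{j+1})$ with $V_{-1}=V_{t+2}=0$, which holds in the $\mathfrak{sl}_2$ fusion ring of level $t+1$. So $K_l(\bb)$ specializes to the multiplicity of $V_{2l}$ in $V_1^{2b_1}\cdots V_t^{2b_t}$. This agrees with the role of the Verlinde algebra in \cite{CGS,NY}.
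\end{rem}

\section{Sum=Product and false theta identities}\label{sec:prod}

For $0<j<p$ let
\[
\vartheta_{p,j}=\sum_{r\geq0}(-1)^{(t+1)r}q^{pr(r+1)/2}\bigl(q^{-jr}-q^{j(r+1)}\bigr).
\]
For even $t$, the Jacobi triple product identity gives $\vartheta_{p,j}=(q^j,q^{p-j},q^p;q^p)_\infty$. For odd $t$, $\vartheta_{p,j}$ is Rogers' false theta function $\Psi(q^{p-j},q^j)$. The next result extends the six families in \cite[Sections 6 and 7]{KMR} to all $\bb$.

\begin{thm}\label{thm:products}
Let $t\geq1$, $\bb\in\ZZ_{\geq0}^t$, and let $C_l=C_l(w,q)$ be as in Theorem \ref{thm:positive}. Then
\begin{align}
\dn_t(\bb;0)&=\frac1{(q)_\infty^{t+1}}\sum_{l=0}^k(-1)^lC_l(0,q)\,\vartheta_{t+3,\,l+1},\label{eqn:AG}\\
\dn_t(\bb;1)&=\frac{(-q)_\infty}{(q)_\infty^{t+1}}\sum_{l=0}^k(-1)^lC_l(1,q)\,\vartheta_{t+2,\,l+1},\nonumber\\
\dn_t(\bb;q^{1/2})&=\frac{(-q^{1/2})_\infty}{(q)_\infty^{t+1}}\sum_{j=0}^k(-1)^j\Bigl(\sum_{l=j}^kq^{(l-j)/2}C_l(q^{1/2},q)\Bigr)\vartheta_{t+2,\,j+\frac12}.\nonumber
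\end{align}
\end{thm}
\begin{proof}
At $w=0$ and $w=1$ we have $W_r=q^{r(r+1)/2}$ and $W_r=(-q)_\infty$, respectively. Substituting in \eqref{eqn:Theta} gives the first two identities. At $w=q^{1/2}$ we have $W_r=q^{r/2}(-q^{1/2})_\infty/(1+x)$ with $x=q^{r+1/2}$. Since $(1-x^{2l+2})+x(1-x^{2l})=(1+x)(1-x^{2l+1})$, we get
\[
\Theta_l+q^{1/2}\Theta_{l-1}=\frac{(-q^{1/2})_\infty}{(q)_\infty^{t+1}}\,\vartheta_{t+2,\,l+\frac12}.
\]
Solving for $\Theta_l$ gives the third identity.
\end{proof}

For $t=2$, $w=0$ and $\bb=(1,1)$, formula \eqref{eqn:K} gives $K_0=1+q$ and $K_1=3$. This is \eqref{eqn:example}.

\begin{prop}\label{prop:indep}
The series $\Theta_0,\dots,\Theta_k$ are linearly independent over $\CC[w,q]$. Hence the coefficients in Theorem \ref{thm:positive} are unique, and these series form a basis of the $\ZZ[w,q]$-module spanned by all $\dn_t(\bb;w)$, $\bb\in\ZZ_{\geq0}^t$.
\end{prop}
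\begin{proof}
After dividing a relation by a power of $w$, we may set $w=0$. Let $p=t+3$. For $1\leq j<p/2$, the exponents in $\vartheta_{p,j}$ are
\begin{equation}\label{eqn:exps}
\frac{n^2-(p-2j)^2}{8p},\qquad n=2pr+p\pm2j,\quad r\geq0.
\end{equation}
These integers $n$ are all distinct, and the gaps between their squares tend to infinity. So in a combination of the $\vartheta_{p,j}$ with polynomial coefficients, no cancellation occurs among terms with large $n$. The only remaining case is $j=p/2$ with $t$ odd, where $\vartheta_{p,j}$ telescopes to $1$. This proves independence. By Corollary \ref{cor:KMR}, each $\Theta_l$ lies in the module.
\end{proof}

\section{Modularity for rational linear terms}\label{sec:mod}

Let $q=e^{2\pi i\tau}$. We call a series \emph{modular} if, after multiplication by a rational power of $q$, it is a weakly holomorphic modular form of integral or half-integral weight on a congruence subgroup.

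\begin{thm}\label{thm:modular}
Let $\bb\in\QQ^t$ with all $b_i>-1$.
\begin{enumerate}
\item If $t$ is even, then $\dn_t(\bb;0)$ is modular if and only if $\bb=0$.
\item If $t$ is odd and all $b_i\geq0$, then $\dn_t(\bb;0)$ is not modular.
\end{enumerate}
\end{thm}

Put $p=t+3$ and $E_t(\bb)=(q)_\infty^{t+1}\dn_t(\bb;0)$, so that $E_t(0)=\vartheta_{p,1}$. We also set $E_0=(q)_\infty$ and $E_{-1}=1$. Unless stated otherwise, asymptotics refer to $q=e^{-h}$ with $h\to0^+$. For even $t$, Poisson summation gives
\begin{equation}\label{eqn:asy}
\vartheta_{p,j}\sim2\sin(\pi j/p)\,Z,\qquad Z=\sqrt{2\pi/(ph)}\;e^{-\pi^2/(2ph)}.
\end{equation}
For odd $t$, $\vartheta_{p,1}$ is an alternating series with decreasing terms, so $1-q\leq E_t(0)\leq1$.

\subsection{Asymptotics}
\begin{lem}\label{lem:growth}
The ratio $E_t(\bb)/E_t(0)$ lies between two fixed powers of $h$ for small $h$. For every rational $\tau_0$, the series $E_t(\bb)$ grows at most like a power of $1/h$ along $\tau=\tau_0+ih/2\pi$.
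\end{lem}
\begin{proof}
Let $A(\mathbf n)$ be the summand of $\dn_t(\bb;0)$ with its linear terms removed. Let $R=\lceil h^{-1}\log h^{-1}\rceil$, and let $A^*$ be the maximum of $A$ over $n_1,\dots,n_t\leq R$. Since $(q^{R+1})_\infty\gg1$, replacing each $n_i$ by $\min(n_i,R)$ shows that $A(\mathbf n)\ll A^*$ for all $\mathbf n$. Hence
\[
h^{\sum(b_i+1)}A^*\ll\dn_t(\bb;0)\ll h^{-t}A^*.
\]
As $A^*$ does not depend on $\bb$, the first claim follows.

Next let $q=\zeta e^{-h}$, with $\zeta$ of order $m$, and put $\tilde q=e^{-m^2h}$. For $m\nmid j$ the factor $1-\zeta^je^{-hj}$ is bounded away from zero. Replacing it by $1-\zeta^je^{-hm\lceil j/m\rceil}$ changes its logarithm by $O(he^{-hj})$, and these errors have a bounded sum. After the replacement, the $s$-th block of $m$ factors has product $1-\tilde q^s$. Thus $|(q)_n|\asymp(\tilde q;\tilde q)_{\lfloor n/m\rfloor}$, uniformly for $0\leq n\leq\infty$. Grouping terms by $\lfloor n_i/m\rfloor$, we find that $|E_t(\bb)|$ is at most a constant times the value of $E_t(\bb')$ at $\tilde q$, where $b_i'+1=(b_i+1)/m$. The first claim finishes the proof.
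\end{proof}

For even $t$, put $\phi=(k+1)\pi/p$ and $u_i=\sin((i+1)\phi)/\sin\phi$. The numbers $u_0,\dots,u_{t+1}$ are non-zero, lie in $\QQ(e^{2\pi i/p})$, and satisfy
\begin{equation}\label{eqn:u}
u_0=u_{t+1}^2=1,\qquad u_i^2=1+u_{i-1}u_{i+1}.
\end{equation}

\begin{lem}\label{lem:classes}
Let $t$ be even, and let $N$ be the least common denominator of the $b_i$. For each $x\in\frac1N\ZZ$, the part of $E_t(\bb)$ with exponents in $x+\ZZ$ is asymptotic to $\Lambda Z$, where
\[
\Lambda=\frac2N\sin\frac\pi p\,\prod_{i=1}^t|u_i|^{2b_i}.
\]
\end{lem}
\begin{proof}
By \eqref{eqn:Fbase} and \eqref{eqn:asy},
\[
\frac{\fn(e_{2l})}{\fn(0)}\longrightarrow(-1)^l\frac{\cos((2l+1)\pi/2p)}{\cos(\pi/2p)}=u_{2l}.
\]
By \eqref{eqn:u}, $\nu\mapsto\prod u_i^{\nu_i}$ solves \eqref{eqn:system} at $w=0$, $q=1$. Proposition \ref{prop:reduce} therefore gives
\begin{equation}\label{eqn:ratio}
E_t(\bb)/E_t(0)\longrightarrow\prod_{i=1}^t|u_i|^{2b_i}
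\end{equation}
for $\bb\in\ZZ_{\geq0}^t$. Normalize the terms of $\dn_t(0;0)$ to a probability distribution on $\mathbf n$. The cases $\bb=e_i$ and $\bb=2e_i$ of \eqref{eqn:ratio} show that $q^{n_i}\to u_i^2$ in probability.

Now take general $\bb$ and a small $\delta>0$, and consider the terms with $q^{n_i}\leq\delta$. We drop the factors $q^{n_{i-2}n_{i-1}}$ and $q^{n_{i+1}n_{i+2}}$. The sum over each neighbour of $n_i$ is then at most
$\sum_n\delta^n/(q)_n^2\leq(\sqrt\delta)_\infty^{-2}=e^{O(\sqrt\delta/h)}$,
and the sum over $n_i$ is $O(h^{-1}(q)_\infty^{-2})$. By Lemma \ref{lem:growth}, these terms contribute to $E_t(\bb)$ at most
\[
h^{-O(1)}e^{O(\sqrt\delta/h)}E_{i-2}(0)E_{t-i-1}(0).
\]
One of the two lengths is odd, and its factor is at most $1$. The other is an even number $t'\leq t-2$, and its factor is $O(h^{-1/2}e^{-\pi^2/(2(t'+3)h)})$. So the contribution is $o(Z)$ once $\delta$ is small enough.

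On the remaining terms $\prod q^{b_in_i}$ is bounded. Thus \eqref{eqn:ratio} holds for all $\bb$, and $q^{n_i}\to u_i^2$ in probability also for the distribution attached to $\bb$. Raising $n_i$ by one multiplies a term by
\[
\frac{q^{b_i+1+n_{i-1}+n_{i+1}}}{(1-q^{n_i+1})^2}\longrightarrow\frac{u_{i-1}^2u_{i+1}^2}{(1-u_i^2)^2}=1,
\]
where $n_0=n_{t+1}=0$. It also shifts the class of the exponents modulo $1$ by $b_i$. Since the $b_i$ generate $\frac1N\ZZ/\ZZ$, the $N$ classes carry asymptotically equal mass.
\end{proof}

\subsection{Unary theta series}
We use the theorem of Serre and Stark \cite{SS} in the following form, obtained by rescaling $\tau$. Every holomorphic modular form of weight $\frac12$ on a congruence subgroup is a finite sum
\begin{equation}\label{eqn:SS}
\sum_d\sum_{m\in\ZZ}\chi_d(m)q^{dm^2},
\end{equation}
where the $d$ are positive rationals in distinct classes modulo squares and the $\chi_d$ are even periodic functions.

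\begin{lem}\label{lem:theta}
Let $c\in\QQ$. Let $f$ be a finite rational linear combination of series $\sum_{x\in S}q^{x^2/2}$, where each $S$ is a two-sided arithmetic progression of real numbers on which $x^2/2\equiv c\pmod1$. If $f\sim\Lambda Z$ with $\Lambda\neq0$, then $\Lambda$ is a rational linear combination of the numbers $e^{2\pi i\rho/4p}$ with $\rho\in\ZZ$ and $\rho^2/8p\equiv c\pmod1$.
\end{lem}
\begin{proof}
The congruence forces $S=(L\ZZ+\rho)/\sqrt L$, with $L$ a positive integer and $\rho$ in
\[
R_L=\{\rho\in(\tfrac L2+\ZZ)/L\ZZ\ :\ \rho^2/2L\equiv c\pmod 1\}.
\]
By Poisson summation, the corresponding series is
\[
\theta_{L,\rho}=\theta_{L,-\rho}=\sqrt{2\pi/(Lh)}\,\sum_{s\in\ZZ}e^{2\pi i\rho s/L}e^{-2\pi^2s^2/(Lh)}.
\]
Write $f=\sum_{L\leq M}\sum_{\rho\in R_L}\psi_L(\rho)\theta_{L,\rho}$ with even rational functions $\psi_L$ and with $M$ minimal. We claim that $\Lambda'=\sum_\rho\psi_M(\rho)e^{2\pi i\rho/M}$ is not zero.

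In terms of $n=\rho-M/2\in\ZZ/M\ZZ$, the set $R_M$ is defined by fixing $n(n+M)$ modulo $2M$. By the Chinese remainder theorem it is a product of subsets of $\ZZ/\ell^e\ZZ$, over the prime powers $\ell^e\,\|\,M$. Also $\QQ(e^{2\pi i/M})$ is the tensor product of the fields $\QQ(e^{2\pi i/\ell^e})$. So, up to sign, $\psi_M\mapsto\Lambda'$ is a tensor product of linear maps, and its kernel is the sum of the kernels coming from the factors.

A rational relation among the $\ell^e$-th roots of unity has coefficients invariant under $n\mapsto n+\ell^{e-1}$. Hence, if $\Lambda'=0$, then $\psi_M$ is a sum of rational functions supported on $R_M$, each invariant under $\rho\mapsto\rho+M/\ell$ for some prime $\ell$. Each of them gives a combination of series over progressions of difference $\sqrt M/\ell$ that satisfy the congruence. This contradicts the minimality of $M$ and proves the claim.

Consequently, for some constant $a$,
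\[
f=\sqrt{2\pi/h}\,\Bigl(a+2M^{-1/2}\Lambda'e^{-2\pi^2/(Mh)}(1+o(1))\Bigr).
\]
Comparison with $\Lambda Z$ gives $a=0$, $M=4p$ and $\Lambda=\Lambda'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:modular}}
For even $t$, $E_t(0)$ is a theta function, so $\dn_t(0;0)$ is modular. Conversely, suppose that $g=q^cE_t(\bb)$ is a weakly holomorphic form of weight $\kappa$. By Lemma \ref{lem:growth}, $g$ is holomorphic at all cusps. Its expansion at the cusp $0$ gives $g\sim a\,h^{-\kappa}e^{-a'/h}$ with $a\neq0$ and $a'\geq0$.

Let $t$ be odd and $\bb\geq0$. Then $h^{O(1)}\leq E_t(\bb)\leq E_t(0)\leq1$, so $a'=0$ and $\kappa\leq0$. Thus $g$ is constant and $\dn_t(\bb;0)=(q)_\infty^{-t-1}$. But the coefficient of $q$ in $\dn_t(\bb;0)$ is at most $t$. This proves (2).

Let $t$ be even, so that $p$ is odd. Lemma \ref{lem:classes} gives $\kappa=\frac12$, and hence $g$ has the form \eqref{eqn:SS}. Each $2\chi_d(m)$ with $m\neq0$ is a coefficient of $g$, so the $\chi_d$ are rational. Split $m$ into residue classes on which $\chi_d(m)$ and $dm^2\bmod1$ are constant. Then Lemma \ref{lem:theta} applies to the part of $g$ with exponents in $c+x+\ZZ$, for each $x\in\frac1N\ZZ$. With $\Lambda\neq0$ as in Lemma \ref{lem:classes}, we obtain
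\begin{equation}\label{eqn:span}
\Lambda\in\operatorname{span}_\QQ\{e^{2\pi i\rho/4p}:\ \rho\in\ZZ,\ \rho^2\equiv v\ (\mathrm{mod}\ 8p)\}
\qquad\text{for all }v\in8pc+\tfrac{8p}N\ZZ .
\end{equation}
In particular $N\mid8p$, and all these $v$ are squares modulo $8p$.

\emph{No odd prime $\ell$ divides $N$.} Suppose that one does, and let $\ell^e\,\|\,p$. If $e=1$, every residue modulo $\ell$ would be a square. So $e\geq2$. Write $e^{2\pi i/4p}=\xi\xi'$, with $\xi$ of order $\ell^e$ and $\xi'$ of order prime to $\ell$. Apply \eqref{eqn:span} to some $v$ and to $v'=v+8p/\ell$. This expresses $\Lambda$ in two ways as a $\QQ(\xi')$-combination of the powers $\xi^\rho$, supported on the disjoint sets $\rho^2\equiv v$ and $\rho^2\equiv v'\pmod{\ell^e}$.

The difference of the two expressions is a relation. Since $\xi$ has the same minimal polynomial over $\QQ(\xi')$ as over $\QQ$, its coefficients are constant on cosets modulo $\ell^{e-1}$. On such a coset, $\rho^2\bmod\ell^e$ takes either one value or $\ell\geq3$ values. So each coset in the support lies entirely in one of the two sets. Both expressions then vanish, contradicting $\Lambda\neq0$.

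\emph{$N$ is not even.} Suppose that it is. The squares modulo $8$ are $0,1,4$, so $N=2$ and $4\mid v$. Then $\rho$ is even in \eqref{eqn:span}, and $\Lambda\in\QQ(e^{2\pi i/p})$. On the other hand $2b_i\in\ZZ$, so the formula in Lemma \ref{lem:classes} gives $\Lambda\in\sqrt{-1}\,\QQ(e^{2\pi i/p})$. This is impossible because $p$ is odd.

Thus $N=1$, so $\bb\in\ZZ_{\geq0}^t$ and \eqref{eqn:AG} applies. Suppose that a monomial $q^e$ occurs in $C_{j-1}(0,q)$. By \eqref{eqn:exps}, $g$ contains the exponents $n^2/8p+\lambda$ for all large $n\equiv p-2j\pmod{2p}$, where
\[
\lambda=c+e-(p-2j)^2/8p .
\]
If $\lambda\neq0$, each Pell-type equation $n^2/8p+\lambda=dm^2$ has only $O(\log Y)$ solutions with $0<n\leq Y$. This contradicts \eqref{eqn:SS}, so $\lambda=0$. Now
\[
\frac{(p-2)^2-(p-4)^2}{8p}=\frac{p-3}{2p}\notin\ZZ,
\]
so $C_0(0,q)$ and $C_1(0,q)$ cannot both be non-zero. By positivity, $K_1(\bb)=0$ at $w=0$. However, if some $b_j\geq1$, take $s_i=1$ for $2\leq i\leq j$ and $s_i=0$ otherwise. All $m_i$ in \eqref{eqn:K} with $l=1$ are then non-negative, and this term is non-zero at $w=0$. Hence $\bb=0$. \qed

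\begin{rem}
For odd $t$ with some $b_i\in(-1,0)$, the series $E_t(\bb)$ need not stay bounded as $q\to1$, and the argument for (2) does not apply. We expect no modular examples in this range, but we have not proved it.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BD} A. Berkovich and A. Dhar, $\vec M$ versions of Andrews-Gordon identities revisited, arXiv:2609.07490.
\bibitem{BP} A. Berkovich and P. Paule, Variants of the Andrews-Gordon identities, \emph{Ramanujan J.} 5 (2001), 391--404.
\bibitem{CTW} S. Chern, C. Tran and T. Wakhare, On conjectural fermionic formulas for the Macdonald index in Argyres-Douglas theories, arXiv:2605.02251.
\bibitem{CGS} C. C\'ordova, D. Gaiotto and S.-H. Shao, Infrared computations of defect Schur indices, arXiv:1606.08429.
\bibitem{CS} C. C\'ordova and S.-H. Shao, Schur indices, BPS particles, and Argyres-Douglas theories, arXiv:1506.00265.
\bibitem{GIS} K. Garrett, M. E. H. Ismail and D. Stanton, Variants of the Rogers-Ramanujan identities, \emph{Adv. in Appl. Math.} 23 (1999), 274--299.
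\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic hypergeometric series}, 2nd edition, Cambridge University Press, 2004.
\bibitem{HB} C. Hakimoglu-Brown, A complete classification of modular Nahm sums of rank two, arXiv:2611.12868.
\bibitem{JM1} C. Jennings-Shaffer and A. Milas, On $q$-series identities for false theta series, \emph{Adv. Math.} 375 (2020), 107411.
\bibitem{JM2} C. Jennings-Shaffer and A. Milas, Further $q$-series identities and conjectures relating false theta functions and characters, arXiv:2005.13620.
\bibitem{KMR} S. Kanade, A. Milas and M. C. Russell, On certain identities involving Nahm-type sums with double poles, arXiv:2109.01909.
\bibitem{KR} A. N. Kirillov and N. Yu. Reshetikhin, The Bethe ansatz and the combinatorics of Young tableaux, \emph{J. Soviet Math.} 41 (1988), 925--955.
\bibitem{NY} A. Neitzke and F. Yan, Line defect Schur indices, Verlinde algebras and $U(1)_r$ fixed points, arXiv:1708.05323.
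\bibitem{OS} S. Odake and R. Sasaki, Markov chains generated by convolutions of orthogonality measures, arXiv:2106.04082.
\bibitem{SW} A. Schilling and S. O. Warnaar, Supernomial coefficients, polynomial identities and $q$-series, \emph{Ramanujan J.} 2 (1998), 459--494.
\bibitem{SS} J.-P. Serre and H. M. Stark, Modular forms of weight $1/2$, in \emph{Modular functions of one variable VI}, Lecture Notes in Math. 627, Springer, 1977, 27--67.
\bibitem{Zag} D. Zagier, The dilogarithm function, in \emph{Frontiers in number theory, physics, and geometry II}, Springer, 2007, 3--65.
\end{thebibliography}

\end{document}
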